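\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}

\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\norm}[1]{\|#1\|}

\title{On the distribution of the extremal range at small distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Cotsakis, Di Bernardino and Opitz which identifies the slope at zero of the distribution function of the \emph{extremal range} with the ratio of the surface area and volume densities of the excursion set. We cut the excursion set into segments normal to its boundary and apply, on each segment, the equivalence of norms on polynomials. No tube formula or curvature measure is used. The formula is false under its original assumption of stationarity and positive reach, as two examples show. The proof yields one inequality under that assumption, and equality under two further conditions that are necessary as well as sufficient. It therefore covers every case in which the original statement is true. We verify the conditions for a class of smooth random fields that includes the usual Gaussian-type models.
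\end{abstract}

\section{Introduction}

The size of the region over which a random field exceeds a high threshold is a basic quantity in the study of spatial extremes. Cotsakis, Di Bernardino and Opitz \cite{CDO} measure it by the extremal range $R_0^{(u)}$, the distance from the origin to the nearest non-exceedance, given an exceedance at the origin. Their main result \cite[Theorem~1]{CDO} states that if the excursion set $E_X(u)$ is stationary and its complement has positive reach in an observation window, then
\begin{equation}\label{eq:main}
\lim_{r\downarrow0}\frac{\P(R_0^{(u)}\le r)}{r}=\frac{2C^*_{d-1}(E_X(u))}{C^*_d(E_X(u))},
\end{equation}
where $2C^*_{d-1}$ and $C^*_d$ are the densities of surface area and volume. This identity has since been used to find the rate at which exceedance regions shrink as the threshold grows \cite{Campbell}.

In stochastic geometry, \eqref{eq:main} is a statement about the spherical contact distribution, or Matheron's specific area (see, e.g., \cite{Matheron,Villa}). The argument in \cite{CDO} rests on Federer's tube formula for sets of positive reach \cite{Federer}. The closest other works are those of Hug, Last and Weil \cite{HLW}, who construct support measures and a Steiner formula for arbitrary closed sets and apply them to contact distributions, and of Ambrosio, Colesanti and Villa \cite{ACV}, who give sufficient conditions for the existence of the outer Minkowski content and of its mean, using sets of finite perimeter. If the ball is replaced by a finite test set, no integrability condition is needed \cite{Galerne,KR}.

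Here, we prove \eqref{eq:main} from textbook facts about Lipschitz maps between Euclidean spaces. Along a segment normal to the boundary, the volume element is the norm of a polynomial of degree less than $d$. The tube formula computes its coefficients, which are curvatures, and these must then be shown to be integrable. We never compute them. The derivative of such a polynomial is controlled by the integral of its norm, so the error of the linear approximation is bounded by a weighted \emph{volume}, and stationarity turns volumes into probabilities. This dispenses with normal bundles, curvature measures, reduced boundaries and edge corrections.

The identity cannot be proved exactly as stated in \cite{CDO}, because it is false in that generality. Its left-hand side can be twice its right-hand side, and it can be infinite while the right-hand side is finite. Theorem~\ref{thm:main} below keeps the original assumption and determines exactly when \eqref{eq:main} holds.

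Several ingredients are borrowed. Normal segments and their lengths are central to \cite{HLW}, from whose Steiner formula our Lemma~\ref{lem:segments} could also be deduced. That boundary points with two normals count twice is known from \cite{HLW,ACV}. The Lipschitz estimate for the nearest-point map and Lemma~\ref{lem:reach} go back to \cite[Theorem~4.8]{Federer}; we reprove both, the latter by a maximization argument familiar from the theory of Chebyshev sets. Lipschitz changes of variables along the rays of a distance function are standard in optimal transport (see, e.g., \cite{Feldman,CFM,Klartag}). What we add, to our knowledge, is the error bound in terms of segment lengths alone and the resulting necessary and sufficient criterion.

The paper proceeds as follows. Section~\ref{sec:defs} sets up notation. Section~\ref{sec:main} states the theorem and the steps leading to it. Section~\ref{sec:models} explains how to check its conditions, and also reproves the second theorem of \cite{CDO}. The counterexamples are in Appendix~\ref{app:tech}. The whole proof of the theorem is in Appendix~\ref{app:mainproof}.

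\section{Normal segments and relevant notations}\label{sec:defs}

Let $X$ be a random field on $\R^d$ and $u:\R^d\to\R$ a threshold function. We write
\[
E:=E_X(u)=\{s:X(s)>u(s)\},\qquad Z:=E^c,\qquad D(x):=\mathrm{dist}(x,Z).
\]
Let $\Leb_d$ be Lebesgue measure, $\Leb_{d-1}$ the $(d-1)$-dimensional Hausdorff measure, $B(x,r)$ the closed ball, and $Q:=[0,1)^d$. The \emph{reach} of a closed set is the supremum of the $\rho\geq0$ such that every point at distance less than $\rho$ from the set has a unique nearest point in it. We work under the assumption of \cite{CDO}, of which we need only one window.

\begin{assu}\label{ass}
The set $Z$ is a stationary random closed set with $\P(0\in E)>0$. For some compact $T$ with non-empty interior, $Z\cap T$ has positive reach almost surely.
\end{assu}

By stationarity, $T$ may be replaced by any translate, so we take $0$ to be interior to $T$.

\begin{defi}[Extremal range and densities, \cite{CDO}]
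The extremal range $R_0^{(u)}$ has the law of $D(0)$ given $0\in E$. For a compact convex $K$ with non-empty interior,
\[
C_d^*:=\lim_{n\to\infty}\frac{\E[\Leb_d(E\cap nK)]}{\Leb_d(nK)},\qquad
2C_{d-1}^*:=\lim_{n\to\infty}\frac{\E[\Leb_{d-1}(\partial(E\cap nK))]}{\Leb_d(nK)}.
\]
\end{defi}

The sets $\partial(E\cap nK)$ and $\partial Z\cap nK$ differ only inside $\partial(nK)$, whose area is $O(n^{d-1})$. Hence, by stationarity,
\begin{equation}\label{eq:densities}
C_d^*=\P(0\in E),\qquad 2C_{d-1}^*=\E[\Leb_{d-1}(\partial Z\cap Q)].
\end{equation}

\begin{defi}[Normal segments]
For $y\in Z$ and a unit vector $v$, let $m$ be the largest $t\in[0,1]$ such that $D(y+tv)=t$. If $m>0$, we call $\{y+tv:0<t<m\}$ a normal segment, with foot $y$, length $m$ and tip $y+mv$. Let $N(y)\in[0,\infty]$ be the number of normal segments with foot $y$; it vanishes off $\partial Z$.
\end{defi}

The open ball of radius $m$ around the tip misses $Z$ and contains $B(y+tv,t)\setminus\{y\}$ for $0<t<m$. Thus $D(y+tv)=t$, and $y$ is the only point of $Z$ nearest to $y+tv$. In particular, distinct normal segments are disjoint. Let $U$ be their union. For $x\in U$, let $\xi(x)$ and $\ell(x)$ be the foot and the length of the segment through $x$, so that $0<D(x)<\ell(x)\le1$. \emph{Any condition on $\xi(x)$ or $\ell(x)$ is understood to include the condition $x\in U$.} Measurability is checked in Appendix~\ref{app:tools}.

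\section{Linking the extremal range and the surface area density}\label{sec:main}

The following deterministic estimate takes the place of the tube formula. Throughout, $c$ is a constant depending only on $d$.

\begin{lemm}\label{lem:segments}
Let $Z\subset\R^d$ be closed and $r>0$. Let $W$ be a bounded Borel set which is a union of normal segments of length greater than $r$, and let $N_W(y)$ be the number of these segments with foot $y$. Then
\begin{equation}\label{eq:segments}
\Big|\Leb_d(W\cap\{D\le r\})-r\int N_W\,\d\Leb_{d-1}\Big|\le c\,r^2\int_W\frac{\d x}{\ell(x)^2}.
\end{equation}
Moreover, $U$ contains almost every point of $\{0<D<1\}$.
\end{lemm}

Let $N_a(y)$ count the normal segments with foot $y$ and length greater than $a$, and put
\[
\sigma_a:=\E\int_QN_a\,\d\Leb_{d-1},\qquad \sigma:=\E\int_QN\,\d\Leb_{d-1}.
\]
By monotone convergence, $\sigma_a\uparrow\sigma$ as $a\downarrow0$. Taking expectations in \eqref{eq:segments} gives the next bound.

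\begin{prop}\label{prp:bound}
For any stationary random closed set $Z$ and $0<r\le a<1$,
\[
\big|\P(D(0)\le r,\ \ell(0)>a)-r\sigma_a\big|\le c\,r^2\,\E\big[\ell(0)^{-2};\,\ell(0)>a\big].
\]
\end{prop}

Positive reach serves only to provide a normal segment at each boundary point, through the following lemma.

\begin{lemm}\label{lem:reach}
Let $Z$ be closed and let $x$ lie in the closure of $Z^c$. If every point of $B(x,\rho)$ has a unique nearest point in $Z$, then $D(w)=D(x)+\rho$ for some $w$ with $\norm{w-x}=\rho$.
\end{lemm}

We can now state the main result.

\begin{theo}\label{thm:main}
Under Assumption~\ref{ass},
\begin{equation}\label{eq:lower}
\liminf_{r\downarrow0}\frac{\P(R_0^{(u)}\le r)}r\ge\frac{2C^*_{d-1}}{C^*_d}.
\end{equation}
In particular, \eqref{eq:main} holds if $C^*_{d-1}=\infty$. If $C^*_{d-1}<\infty$, then \eqref{eq:main} holds if and only if
\begin{itemize}
\item[\rm(a)] almost surely, $N(y)\le1$ for $\Leb_{d-1}$-almost every $y$, and
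\item[\rm(b)] $\P(\ell(0)\le r)=o(r)$ as $r\downarrow0$.
\end{itemize}
\end{theo}

These four statements are proved in Appendix~\ref{app:mainproof}. Condition (a) says that the excursion set lies on only one side of its boundary. Condition (b) says that the normal segments of length at most $r$ fill a fraction $o(r)$ of space.

\begin{rema}[Discussion of conditions (a) and (b)]
Neither condition follows from Assumption~\ref{ass}; see Appendix~\ref{app:counter}. They correspond to two steps in the proof of \cite[Theorem~1]{CDO}. The first takes the linear coefficient of the tube formula to be the area of the boundary, which requires (a). The second takes the expectation of a remainder $O(r^2)$ whose constant and range of validity are random, which requires (b).
\end{rema}

\begin{rema}[Counting the boundary with multiplicity]
If $2C^*_{d-1}$ is redefined as $\sigma$, then condition (a) and positive reach can both be dropped. Indeed, the proof shows that $\P(0<D(0)\le r)/r\to\sigma$ for every stationary random closed set satisfying (b), and that (b) is necessary for this when $\sigma<\infty$.
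\end{rema}

\section{Consequences for random field models}\label{sec:models}

\subsection{Sufficient conditions}

Condition (a) is immediate when $Z$ is the closure of an open set with $C^1$ boundary. Condition (b) follows from a moment of the reach. It also follows from the uniform integrability that one would assume in order to exchange limit and expectation in the argument of \cite{CDO}.

\begin{prop}\label{prp:reach}
Under Assumption~\ref{ass}, condition {\rm(b)} holds if $\E[1/\mathrm{reach}(Z\cap T)]<\infty$, or if the variables $r^{-1}\Leb_d(\{0<D\le r\}\cap T)$, $0<r<1$, are uniformly integrable.
\end{prop}

For smooth fields, both conditions can be checked without estimating the reach.

\begin{prop}\label{prp:smooth}
Suppose that Assumption~\ref{ass} holds and that $E=\{Y>0\}$ for a stationary field $Y$ with $C^1$ paths. Suppose that $Y(0)$ has a bounded density near $0$, and that the Lipschitz constant $M$ of $\nabla Y$ on $B(0,1)$ has finite mean. Then {\rm(a)}, {\rm(b)} and \eqref{eq:main} hold.
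\end{prop}

Both propositions are proved in Appendix~\ref{app:otherproofs}.

\begin{exam}
Let $G,G_1,G_2,G_3$ be independent stationary standard Gaussian fields on $\R^2$ with $C^2$ paths, let $\Sigma:=G_1^2+G_2^2+G_3^2$, and let $\Lambda>0$ be an independent random variable. The fields simulated in \cite{CDO}, under Assumption~\ref{ass}, have the form $G$, $\Sigma$, $\Lambda G$ and $G/\sqrt\Sigma$. For a constant threshold $u$, take respectively
\[
Y=G-u,\qquad Y=\Sigma-u,\qquad Y=G-u/\Lambda,\qquad Y=G|G|-u|u|\Sigma,
\]
with $Y=G$ in the last case if $u=0$. Each $Y(0)$ has a bounded density because $G(0)$ and $\Sigma(0)$ do. Each $M$ is bounded by a quadratic polynomial in the $C^2$ norms of the Gaussian fields on $B(0,1)$, and these norms have all moments by Fernique's theorem. Hence Proposition~\ref{prp:smooth} applies to all four models.
\end{exam}

\subsection{Connections with tail dependence}

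Theorem~2 of \cite{CDO} concerns the quantile thresholds $u_p$ and the coefficient $\chi_p(s,0):=\P(s\in E_X(u_p)\mid0\in E_X(u_p))$. For isotropic fields satisfying Assumption~\ref{ass}, it states that $\chi_p(s/h(p),0)\to1$ as $p\to1$ whenever $h(p)\,C_d^*(E_X(u_p))/C^*_{d-1}(E_X(u_p))\to\infty$. This result needs no correction. It follows at once, without isotropy or positive reach, from a classical covariogram bound (see \cite{Matheron,Galerne}).

\begin{prop}
If $Z$ is a stationary random closed set with $C_d^*>0$, then for every $s\neq0$,
\[
\P(s\notin E\mid0\in E)\le2\norm s\,C^*_{d-1}/C_d^*.
\]
\end{prop}

\begin{proof}
Let $S$ be compact, and cut it into pieces by slabs of thickness $\varepsilon$ orthogonal to $s$. The points $x$ for which $[x,x+s]$ meets a given piece lie in a cylinder of height $\norm s+\varepsilon$ over its projection. Projections do not increase $\Leb_{d-1}$, so the points $x$ for which $[x,x+s]$ meets $S$ have volume at most $\norm s\Leb_{d-1}(S)$. If $x\in E$ and $x+s\notin E$, then $[x,x+s]$ meets $\partial Z$. Taking $S=\partial Z\cap B(0,n+\norm s)$ gives
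\[
\Leb_d(B(0,n))\,\P(0\in E,\ s\notin E)\le2\norm s\,C^*_{d-1}\,\Leb_d(B(0,n+\norm s)).
\]
Let $n\to\infty$.
\end{proof}

\section{Conclusion}

The behaviour of the extremal range near zero follows from a one-variable polynomial inequality, integrated over the normal segments. When the surface area density is finite, it determines the slope through \eqref{eq:main} exactly when the boundary is one-sided and short segments occupy negligible volume. The second requirement deserves attention for models with a random spatial scale, where it can fail even though all sample paths are smooth.

\appendix

\section{Technical facts and examples}\label{app:tech}

\subsection{Lipschitz maps and measurability}\label{app:tools}

We use the following facts from \cite[Chapters~2 and~3]{EG}. A Lipschitz map on a subset of $\R^d$ has a Lipschitz extension to $\R^d$. A locally Lipschitz map is differentiable almost everywhere and, between spaces of equal dimension, sends null sets to null sets. For Borel $g\ge0$, the \emph{area} and \emph{coarea formulas} read
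\[
\int_Ag\,Jf\,\d z=\int\sum_{z\in A,\ f(z)=y}g(z)\,\Leb_{d-1}(\d y),\qquad
\int g\,\norm{\nabla h}\,\d x=\int_\R\int_{\{h=t\}}g\,\d\Leb_{d-1}\,\d t.
\]
Here $f$ is a locally Lipschitz map from an open subset of $\R^{d-1}$ to $\R^d$, $A$ is a Borel subset of its domain, $Jf$ is the norm of the vector of $(d-1)\times(d-1)$ minors of its derivative, and $h:\R^d\to\R$ is Lipschitz. For $d=1$, $\d z$ is counting measure and $Jf=1$.

For $a\le1$, the equality case of the triangle inequality shows that
\[
x\in U\text{ and }D(x)<a\le\ell(x)\quad\Longleftrightarrow\quad 0<D(x)<a\text{ and }\max_{B(x,\,a-D(x))}D=a.
\]
Taking $a$ rational shows that $U$ and $\ell$ are Borel, jointly in $(Z,x)$ for the Fell topology. So is $\xi$, since a nearest point depends continuously on $(Z,x)$ where it is unique. The functions $N_W$, $N_a$ and $N$ arise below as multiplicities in the area formula, so they are $\Leb_{d-1}$-measurable. Finally, $\int_QN_a\,\d\Leb_{d-1}$ is a random variable, since \eqref{eq:segments} expresses it as a limit of normalized volumes.

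\subsection{Two cases where the formula fails}\label{app:counter}

In both examples $X$ is stationary with $C^\infty$ paths and $u=0$. For \emph{every} compact convex $T$, the set $Z\cap T$ is a finite union of disjoint compact convex sets, and so has positive reach. Thus Assumption~\ref{ass} holds.

\begin{exam}[Failure of (a)]
Let $X(s)=\sin^2(\pi(s_1+V))$, with $V$ uniform on $[0,1]$. Then $Z$ consists of parallel hyperplanes at unit spacing, so $C_d^*=2C^*_{d-1}=1$. However, $\P(R_0^{(u)}\le r)=2r$ for $r\le1/2$. Here $N=2$ on $Z$, while (b) holds because $\ell=1/2$ on $U$.
\end{exam}

\begin{exam}[Failure of (b)]
This example modifies the perforated field of \cite[Appendix~A.3]{CDO}, which is used there for another purpose. Let $d\ge2$, let $V$ be uniform on $[0,1]^d$, and let $\Lambda$ be independent of $V$, with $\P(\Lambda\ge t)=(2/t)^{1/2}$ for $t\ge2$. Put
\[
X(s)=\sum_{i=1}^d\sin^2\big(\pi(\Lambda s_i+V_i)\big)-\Lambda^{-4}.
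\]
We have $|\sin\pi x|\ge2|x|$ on $[-\frac12,\frac12]$, and $\sin^2\pi x$ is convex on $[-\frac14,\frac14]$. Hence $Z$ consists of convex bodies centred on a lattice of spacing $\Lambda^{-1}$, each contained in a cube of side $\Lambda^{-3}$. Their boundaries are smooth, as $0$ is a regular value of $X$, so (a) holds.

Given $\Lambda$, the surface area density is at most $2d\,\Lambda^{d-3(d-1)}\le d$, and the volume fraction of $Z$ is at most $\Lambda^{-2d}\le1/2$. So the right-hand side of \eqref{eq:main} is at most $2d$. On the other hand, $D(0)\le\sqrt d/\Lambda$, so for small $r$,
\[
\P(R_0^{(u)}\le r)\ge\tfrac12\,\P(\Lambda\ge\sqrt d/r)=\tfrac12\,(2r/\sqrt d)^{1/2}.
\]
The left-hand side of \eqref{eq:main} is therefore infinite.
\end{exam}

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:main}}\label{app:mainproof}

\begin{proof}[Proof of Lemma~\ref{lem:segments}]
We may assume $Z\neq\emptyset$. Let $U':=\{z\in U:2D(z)\le\ell(z)\}$ be the union of the lower halves of the segments. If $z,z'\in U'$ have feet $y,y'$, then $y$ is a point of $Z$ nearest to $2z-y$, and $y'$ is nearest to $2z'-y'$. Adding the inequalities
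\[
\norm{2z-2y}^2\le\norm{2z-y-y'}^2,\qquad\norm{2z'-2y'}^2\le\norm{2z'-y-y'}^2
\]
gives $\norm{y-y'}^2\le2\langle z-z',y-y'\rangle$. So $\xi$ is $2$-Lipschitz on $U'$. Let $\bar\xi$ be a Lipschitz extension of $\xi|_{U'}$ to $\R^d$, and put
\[
f_t(z):=\bar\xi(z)+t\,\frac{z-\bar\xi(z)}{D(z)},\qquad z\notin Z,\ t\in\R.
\]
This map is locally Lipschitz in $(z,t)$. For $z\in U'$, the points $f_t(z)$, $0<t<\ell(z)$, form the segment through $z$.

We now choose one point on each segment of $W$. List the hyperplanes $\{x_i=q\}$, $1\le i\le d$, $q\in\mathbb Q$, as $H_1,H_2,\dots$ The lower half of each segment meets some $H_j$ in exactly one point. Take the first such $j$ and put that point in $A_j$. This defines disjoint Borel sets $A_j\subset H_j$. Let $A$ be their union, with the measure $\d z=\Leb_{d-1}(\d z)$. Since $f_t$ is affine in $t$, for almost every $z\in A_j$ the Jacobian of $f_t|_{H_j}$ at $z$ equals $\norm{P_z(t)}$ for all $t$, where $P_z$ is an $\R^d$-valued polynomial of degree less than $d$.

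On $A$, the map $f_0$ takes the value $y$ exactly $N_W(y)$ times. By the area formula on each $H_j$,
\begin{equation}\label{eq:feet}
\int N_W\,\d\Leb_{d-1}=\int_A\norm{P_z(0)}\,\d z.
\end{equation}
For $t>0$, the map $f_t$ is a bijection from $A\cap\{\ell>t\}$ onto $W\cap\{D=t\}$. Also, $\norm{\nabla D}=1$ almost everywhere off $Z$, because $D$ is $1$-Lipschitz and decreases at unit speed towards a nearest point. The coarea and area formulas therefore give, for Borel $g\ge0$,
\begin{equation}\label{eq:volume}
\int_Wg\,\d x=\int_0^1\int_{W\cap\{D=t\}}g\,\d\Leb_{d-1}\,\d t=\int_A\int_0^{\ell(z)}g(f_t(z))\,\norm{P_z(t)}\,\d t\,\d z.
\end{equation}

The $\R^d$-valued polynomials of degree less than $d$ form a finite-dimensional space, so they satisfy $\max_{[0,1]}\norm{P'}\le c\int_0^1\norm{P(t)}\,\d t$. After rescaling, we get for $r\le m$
\[
\Big|\int_0^r\norm{P(t)}\,\d t-r\norm{P(0)}\Big|\le r^2\max_{[0,m]}\norm{P'}\le\frac{c\,r^2}{m^2}\int_0^m\norm{P(t)}\,\d t.
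\]
Take $P=P_z$ and $m=\ell(z)$, and integrate over $A$. By \eqref{eq:feet}, and by \eqref{eq:volume} with $g=\I{D\le r}$ and with $g=\ell^{-2}$, this gives \eqref{eq:segments}.

For the last assertion, construct $A$ as above with $W=U$; the construction did not use boundedness or the lower bound on lengths. A point of $\{0<D<1\}$ outside $U$ is a tip. The tips are the image under $(z,t)\mapsto f_t(z)$ of the graphs $\{(z,\ell(z)):z\in A_j\}$, which are null in $H_j\times\R$ by Fubini's theorem. Hence the tips form a null set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:bound}]
Let $W:=\{x\in U:\xi(x)\in Q,\ \ell(x)>a\}$, so that $N_W=N_a\mathbf 1_Q$. For Borel $g\ge0$, stationarity and Fubini's theorem give the usual mass-transport identity
\begin{align*}
\E\int_Wg(D(x),\ell(x))\,\d x&=\int_{\R^d}\E\big[g(D(0),\ell(0));\ x+\xi(0)\in Q,\ \ell(0)>a\big]\,\d x\\
&=\E\big[g(D(0),\ell(0));\ \ell(0)>a\big].
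\end{align*}
Now take expectations in \eqref{eq:segments}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
First let $x\notin Z$. Fix $\theta\in(0,1)$ and let $w$ maximize $D(w)-\theta\norm{w-x}$ over $B(x,\rho)$, so that $D(w)\ge D(x)>0$. Let $v$ be the unit vector pointing to $w$ from its nearest point $y$. If $y_t\in Z$ is nearest to $w+tv$, then $y_t\to y$ as $t\downarrow0$, by uniqueness. Hence
\[
D(w+tv)\ge\Big\langle w+tv-y_t,\frac{w-y_t}{\norm{w-y_t}}\Big\rangle\ge D(w)+t-o(t).
\]
As $\theta<1$, the maximizer $w$ is not interior to the ball. So $\norm{w-x}=\rho$ and $D(x)+\theta\rho\le D(w)\le D(x)+\rho$. Let $\theta\uparrow1$ and use compactness. If $x\in\partial Z$, apply this to the balls $B(x_n,\rho-\norm{x_n-x})$, where $x_n\notin Z$ and $x_n\to x$, and pass to a limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Countably many translates of the interior of $T$ cover $\R^d$. So, almost surely, all points close enough to any given $y\in\partial Z$ have a unique nearest point in $Z$, and Lemma~\ref{lem:reach} gives $N\ge1$ on $\partial Z$. By \eqref{eq:densities}, $\sigma\ge2C^*_{d-1}$. When $C^*_{d-1}<\infty$, equality is equivalent to (a).

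Put $F(r):=\P(0<D(0)\le r)=C_d^*\,\P(R_0^{(u)}\le r)$ and $\varphi(r):=\P(\ell(0)\le r)$. By the last assertion of Lemma~\ref{lem:segments}, stationarity, and the inequality $D<\ell$ on $U$,
\begin{equation}\label{eq:split}
F(r)=\varphi(r)+\P(D(0)\le r,\ \ell(0)>r),\qquad0<r<1.
\end{equation}
For $r\le a<1$, the last term is at least $r\sigma_a-cr^2/a^2$, by Proposition~\ref{prp:bound}. Letting $r\downarrow0$ and then $a\downarrow0$, we obtain
\[
\liminf_{r\downarrow0}\frac{F(r)-\varphi(r)}r\ge\sigma\ge2C^*_{d-1}.
\]
This proves \eqref{eq:lower}. It also shows that $F(r)/r\to2C^*_{d-1}<\infty$ forces $\sigma=2C^*_{d-1}$ and $\varphi(r)=o(r)$, which are (a) and (b).

Conversely, \eqref{eq:split} and Proposition~\ref{prp:bound} with $a=r$ give
\[
F(r)-r\sigma\le\varphi(r)+c\,\E\big[(r/\ell(0))^2;\,\ell(0)>r\big]\le\varphi(r)+c\int_0^1\varphi(r/\sqrt t)\,\d t.
\]
Under (b), the ratio $\varphi(r/\sqrt t)/r$ tends to $0$ for each $t$ and is bounded by a constant times $t^{-1/2}$. By dominated convergence, the right-hand side is $o(r)$. Hence $F(r)/r\to\sigma$, which equals $2C^*_{d-1}$ under (a).
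\end{proof}

\subsection{Proofs for Section~\ref{sec:models}}\label{app:otherproofs}

\begin{proof}[Proof of Proposition~\ref{prp:reach}]
Let $\tau:=\mathrm{reach}(Z\cap T)$ and choose $\delta\in(0,1)$ with $B(0,5\delta)\subset T$. Suppose that $\norm x\le\delta$ and $\ell(x)\le r\le\delta$, and let $x'$ be the tip of the segment through $x$. If all points of $B(x',r)$ had unique nearest points, Lemma~\ref{lem:reach} would give $w\ne x'$ with $D(w)=\norm{w-x'}+\norm{x'-\xi(x)}$. Then $x'$ would lie between $\xi(x)$ and $w$, and the segment could be prolonged. So some point of $B(x',r)$ has two nearest points in $Z$. They are within $2r$ of it and lie in $B(x,4r)\subset T$. Hence $\tau\le2r$.

Under the first hypothesis, it follows that $\varphi(r)\le\P(\tau\le2r)\le2r\,\E[1/\tau;\,\tau\le2r]=o(r)$. Under the second, the variables $r^{-1}\Leb_d(\{\ell\le r\}\cap B(0,\delta))$, $r\le\delta$, are uniformly integrable and vanish once $r<\tau/2$. So their means $\Leb_d(B(0,\delta))\,\varphi(r)/r$ tend to $0$.
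\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:smooth}]
Let $\Omega_r:=\{0<Y(0)\le3Mr^2\}$, and let $b$ bound the density of $Y(0)$ near $0$. For $\varepsilon>0$ and small $r$, we have $\P(\Omega_r)\le\P(M>\varepsilon/r)+3b\varepsilon r$. Since $\E[M]<\infty$ and $\varepsilon$ is arbitrary, $\P(\Omega_r)=o(r)$.

Consider a normal segment with foot $y$ and direction $v$. Then $Y(y)=0$, and $Y>0$ on an open ball with inner normal $v$ at $y$. Hence $\nabla Y(y)=\gamma v$ for some $\gamma\ge0$. In particular, $N(y)\le1$ unless $\nabla Y(y)=0$.

Now suppose that this segment passes through $0$ and that $D(0)\le r\le1/5$. If $\gamma\le2Mr$, Taylor's formula gives $Y(0)\le\gamma r+Mr^2/2$, so $\Omega_r$ occurs. If $\gamma>2Mr$, let $y+h$ lie in the open ball of radius $2r$ centred at $y+2rv$. Then $\norm h^2<4r\langle v,h\rangle$, and
\[
Y(y+h)\ge\gamma\langle v,h\rangle-\tfrac12M\norm h^2\ge(\gamma-2Mr)\langle v,h\rangle>0,
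\]
so $\ell(0)\ge2r$. Thus the events $\{\ell(0)\le r\}$ and $\{D(0)\le r,\ \nabla Y(\xi(0))=0\}$ are contained in $\Omega_r$ and have probability $o(r)$.

The first of these bounds is (b). To use the second, repeat the proof of Proposition~\ref{prp:bound}, keeping in $W$ only the segments whose foot is a critical point of $Y$. Dividing by $r$ and letting $r\downarrow0$ gives $\E\int_{Q\cap\{\nabla Y=0\}}N_a\,\d\Leb_{d-1}=0$ for every $a\in(0,1)$. So, almost surely, $N=0$ at $\Leb_{d-1}$-almost every critical point, and (a) follows. Theorem~\ref{thm:main} now gives \eqref{eq:main}.
\end{proof}

\end{document}
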